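\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\Bbbk}
\def\one{\mathbf{1}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\Z{\mathcal{Z}}
\def\NA{\mathfrak{B}}
\def\ot{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The Chevalley property and tame representation type]{Hopf algebras and tensor categories with the Chevalley property of tame representation type}
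\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. 16T05, 16G60, 18M20.}
\keywords{Hopf algebras, Finite tensor categories, Chevalley property, Nichols algebras, Tame representation type}

\begin{abstract}
Let $\C$ be a finite tensor category with the Chevalley property over an algebraically closed field of characteristic zero, and let $\C_0$ be its fusion subcategory of semisimple objects. We prove that $\C$ is tame if and only if it is the category of modules in $\C_0$ over the Nichols algebra of an object $V\in\Z(\C_0)$ whose braiding has a characteristic polynomial of one of four forms. Only one form occurs for Hopf algebras: a finite-dimensional Hopf algebra with the dual Chevalley property is of tame corepresentation type if and only if its infinitesimal braiding has characteristic polynomial $(t+1)^2(t^2-q)$, and it is then a cocycle deformation of a bosonized Nichols algebra. The other three forms give tensor categories of tubular type, and one of them is realized by quasi-Hopf algebras.
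\end{abstract}
\maketitle

\section{Introduction}
By Drozd's theorem \cite{Dro86}, a finite-dimensional algebra over an algebraically closed field is of finite, tame or wild representation type, and only in the first two cases can one expect to list its indecomposable modules. For Hopf algebras this trichotomy has been studied one family at a time: modular group algebras \cite{Hig54,BD82}, small quantum groups \cite{Cil97,FW09}, cocommutative Hopf algebras \cite{Far06}, elementary Hopf algebras \cite{LL07,HL09,Liu13} and graded elementary quasi-Hopf algebras \cite{HLY15}.

Yu, Li and Liu \cite{YLL23} proposed to classify, by corepresentation type, all finite-dimensional Hopf algebras $H$ with the dual Chevalley property, that is, those whose coradical $H_0$ is a Hopf subalgebra. They settled the case of finite type. In characteristic zero, Yu and Liu \cite{YL24} then showed that $\gr H$ is tame exactly when it is the bosonization of $(\k\langle x,y\rangle/I)^*$ for an ideal $I$ in one of four families. They determined which ideals occur under additional assumptions. Yu \cite{Yu26} extended the result on finite type to coquasi-Hopf algebras and obtained structural results on the graded tame ones. To finish the classification one still has to decide which Hopf structures exist, when a non-graded $H$ is tame, and how $H$ is recovered from $\gr H$.

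The aim of this paper is to solve these three problems in characteristic zero. We solve them for every finite tensor category $\C$ with the Chevalley property, which means that the semisimple objects form a tensor subcategory $\C_0$. No grading, fiber functor or integrality is assumed.

Write $|X|$ for the Frobenius--Perron dimension of an object $X$. Let $V$ be an object of a braided fusion category with $|V|^2\in\mathbb Z$, and let $E_\lambda\subseteq V\ot V$ be the generalized eigenobjects of the braiding $c_{V,V}$. We call
$$\chi_V(t)=\prod_\lambda (t-\lambda)^{|E_\lambda|}$$
the \emph{characteristic polynomial} of $V$. The second column of the following table defines four \emph{types} of objects. Here $\zeta$ and $\xi$ are primitive roots of unity of orders $6$ and $8$. The scalar $q$ is necessarily a root of unity, and $m$ denotes its order. The last column, which describes the Nichols algebra $\NA(V)$, is proved in Section \ref{s3}.
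\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
type & $\chi_V(t)$ & $|\NA(V)_0|,\ |\NA(V)_1|,\ \dots$\\ \hline
(T1) & $(t+1)^2(t^2-q)$ & $1,2,\dots,2,1$ \quad($2m+1$ terms)\\
(T2) & $(t+1)^2(t-\zeta)^2$ & $1,2,2,1$\\
(T3) & $(t+1)(t-\zeta)^2$ & $1,\sqrt3,2,\sqrt3,1$\\
(T4) & $(t-\xi)(t-\xi^3)$ & $1,\sqrt2,2,\sqrt2,1$\\ \hline
\end{tabular}

\smallskip
TABLE 1.1. The four types
\end{center}

Our main results are Theorems \ref{thm:main}, \ref{thm:hopf} and Corollary \ref{cor:width}, which read as follows.

\begin{theorem}
Let $\C$ be a finite tensor category with the Chevalley property over an algebraically closed field of characteristic zero. Then the following statements are equivalent:
\begin{itemize}
\item[(1)] $\C$ is of tame representation type;
\item[(2)] $\C$ is tensor equivalent to the category of $\NA(V)$-modules in $\C_0$, where $V$ is an object of the Drinfeld center $\Z(\C_0)$ of one of the types {\rm(T1)--(T4)}.
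\end{itemize}
The pair $(\C_0,V)$ is determined by $\C$, and every such pair occurs.
\end{theorem}

\begin{corollary}
Let $w$ be the largest Frobenius--Perron dimension of a radical layer of the projective cover of $\one$ in $\C$, and let $V$ be the layer $\rad/\rad^2$. If $w<2$, then $\C$ is of finite type. If $w>2$, then $\C$ is wild. If $w=2$, then $\C$ is tame, unless $\chi_V(t)=(t+1)^2(t-1)(t-p)$ with $p\neq-1$, in which case it is wild.
\end{corollary}

\begin{theorem}
Let $H$ be a finite-dimensional Hopf algebra with the dual Chevalley property over an algebraically closed field of characteristic zero, and let $V_H\in{}^{H_0}_{H_0}\mathcal{YD}$ be its infinitesimal braiding. Then $H$ is of tame corepresentation type if and only if $\dim V_H=2$ and the braiding of $V_H$ has characteristic polynomial $(t+1)^2(t^2-q)$ for some $q$. In this case $H$ is a cocycle deformation of $\NA(V_H)\# H_0$, and $\dim H=4m\dim H_0$, where $m$ is the order of $q$.
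\end{theorem}

To our knowledge, the tensor categories of types (T2)--(T4) are new. They are related to tubular algebras, and type (T2) shows that the answer for quasi-Hopf algebras differs from the answer for Hopf algebras. As in \cite{YLL23}, the classification is relative to the semisimple part, which is arbitrary. Positive characteristic is not treated.

Several of our tools come from earlier work. The overall plan is the lifting method of Andruskiewitsch and Schneider \cite{AS02}, and the bound $|V|\leq2$ is due to \cite{YL24} for Hopf algebras. The trace computation in Lemma \ref{lem:hecke} is of the kind introduced by Wenzl \cite{Wen88}. As algebras, the objects $\NA(V)$ of types (T3) and (T2) are versions of the quantum symmetric algebras of \cite{MOV06} and \cite{EP12}. The two vanishing conditions in Proposition \ref{prop:rigid} were used for Hopf algebras in \cite{AKM15} and \cite{AAM17}. For liftings of Nichols algebras of diagonal type over abelian groups, the statement on cocycle deformations is known \cite{AG19}.

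The paper is organized as follows. In Section \ref{s2} we attach to $\C$ a graded Hopf algebra in $\Z(\C_0)$. In Section \ref{s3} we study objects of dimension at most $2$ and construct the Nichols algebras of Table 1.1. Their quivers and representation types are determined in Section \ref{s4}. Section \ref{s5} contains the proofs of the main results, and Section \ref{s6} gives examples of all four types.

\section{Tensor categories and graded Hopf algebras}\label{s2}
\subsection{Preliminaries}
Throughout, $\k$ is an \emph{algebraically closed field of characteristic zero}, and we identify its algebraic numbers with those of $\mathbb C$. ``Tame'' excludes finite type. We refer to \cite{EGNO15} for tensor categories and suppress associativity constraints. The fusion subcategory generated by $V$ is denoted by $\langle V\rangle$, and $\phi=2\cos(\pi/5)$.

We need the following standard facts about fusion categories (see \cite{ENO05} and \cite[Chapters 3, 8 and 9]{EGNO15}).
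\begin{itemize}
\item[(F1)] If $0<|X|<2$, then $X$ is simple and $|X|=2\cos(\pi/h)$ for an integer $h\geq3$. Thus $|X|\in\{1,\sqrt2,\phi,\sqrt3,\dots\}$, and $|X|=1$ means that $X$ is invertible.
\item[(F2)] If $|X|\in\mathbb Z$, then every summand of $X$ has integer dimension, since a Frobenius--Perron dimension bounds the absolute values of its conjugates. Hence if $|V|^2\in\mathbb Z$, then $\langle V\rangle$ is weakly integral and has a spherical structure with $\dim X=|X|$. In the braided case the corresponding twist satisfies $\theta_{X\ot Y}=(\theta_X\ot\theta_Y)c_{Y,X}c_{X,Y}$. For simple $X$, the scalar $\theta_X=\theta_{X^*}=\tr(c_{X,X})/|X|$ is a root of unity.
\item[(F3)] The center of a fusion category is semisimple. So is the category of module functors between two of its finite semisimple module categories.
\item[(F4)] In a braided fusion category let $g$ be invertible and $X$ simple. Denote by $q_g$ and $\kappa(g,X)$ the scalars $c_{g,g}$ and $c_{X,g}c_{g,X}$. If $g\ot X\cong X$, then $\kappa(g,X)=q_g^{-1}$. Indeed, take traces in the identity $u_g\ot u_X=u_{g\ot X}c_{X,g}c_{g,X}$ for the Drinfeld morphism, and use $\tr u_X\neq0$ and $\tr u_g=q_g^{-1}$.
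\end{itemize}

Let $V$ be an object of a braided fusion category $\B$. We write $c=c_{V,V}$, and $c_i$ for $c$ acting on the factors $i,i+1$ of $V^{\ot n}$. The tensor algebra $T(V)$ is a graded Hopf algebra with $V$ primitive. A \emph{pre-Nichols algebra} is a graded Hopf quotient $R=T(V)/I$ with $I=\bigoplus_{n\geq2}I_n$. It is \emph{finite} if $R_n=0$ for large $n$. Every pre-Nichols algebra maps onto the Nichols algebra $\NA(V)$, the quotient of $T(V)$ by the kernels of the braided symmetrizers. The lowest component of the kernel of a surjection of pre-Nichols algebras is primitive. In particular $I_2\subseteq\ker(1+c)$.

\begin{lemma}\label{lem:finite}
Let $R$ be a finite pre-Nichols algebra with top degree $N$.
\begin{itemize}
\item[(1)] $R_N$ is invertible, and the multiplications $R_{N-i}\ot R_i\to R_N$ are perfect pairings.
\item[(2)] A homogeneous primitive subobject $Y\subseteq R$ which lies in a Tannakian subcategory is zero.
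\end{itemize}
\end{lemma}
\begin{proof}
(1) The $R$-modules in $\B$ form a finite tensor category in which $R$ is the projective cover of $\one$. Its socle is therefore invertible \cite[Section 6.4]{EGNO15}, and so it equals $R_N$. Hence no nonzero subobject of $R_i$ is annihilated by $R_{N-i}$. This gives monomorphisms $R_i\to R_{N-i}^*\ot R_N$. Comparing dimensions for $i$ and $N-i$ shows that they are isomorphisms.

(2) Let $Y\subseteq R_j$. The multiplication $Y^{\ot n}\to R_{nj}$, followed by the iterated comultiplication $R_{nj}\to R_j^{\ot n}$, is the symmetrizer of $Y$. If $Y\neq0$, this is nonzero for every $n$.
\end{proof}

\begin{lemma}\label{lem:slide}
\begin{itemize}
\item[(1)] Let $X\subseteq V^{\ot n}$. If $X\ot V=V\ot X$ in $V^{\ot(n+1)}$, then $X=0$ or $X=V^{\ot n}$.
\item[(2)] Let $V$ be simple and not invertible, and let $R=T(V)/I$ be a graded algebra. If $R_n$ is invertible for some $n\geq1$, then $R_{n+1}=0$.
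\end{itemize}
\end{lemma}
\begin{proof}
(1) By iteration $X\ot V^{\ot n}=V^{\ot n}\ot X$. So both are equal to their intersection $X\ot X$, and we compare dimensions.

(2) $R_{n+1}$ is a quotient of each of the simple objects $V\ot R_n$ and $R_n\ot V$. If it is nonzero, then $V\ot I_n=I_{n+1}=I_n\ot V$, contrary to (1).
\end{proof}

\subsection{The associated graded Hopf algebra}
In this subsection, let $\C$ be a finite tensor category with the Chevalley property. For $X\in\C$ and $Y\in\C_0$ we have
\begin{equation}\label{eq:rad}
\rad(X\ot Y)=(\rad X)\ot Y,\qquad \rad(Y\ot X)=Y\ot\rad X.
\end{equation}
Indeed, $(X/\rad X)\ot Y$ is semisimple, and for simple $S$ every map $X\to S\ot Y^*$ vanishes on $\rad X$. The second equality is symmetric.

Let $\D$ be the relative center, whose objects are objects $X\in\C$ with a half-braiding $\sigma_Y:X\ot Y\to Y\ot X$ defined for $Y\in\C_0$. It is a finite tensor category containing $\Z(\C_0)$. The forgetful functor $\D\to\C$ has the exact right adjoint $X\mapsto\bigoplus_S S\ot X\ot S^*$, so it preserves projectives.

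Let $\varepsilon:P\to\one$ be the projective cover in $\D$. By \eqref{eq:rad}, the radical filtration of $P$ in $\C$ consists of subobjects in $\D$. Its layers lie in the semisimple category $\Z(\C_0)$. Hence $P/\rad P=\one$, and $P$ is also the projective cover of $\one$ in $\C$. Put
$$R(\C)=\bigoplus_{n\geq0}\rad^nP/\rad^{n+1}P,\qquad V(\C)=\rad P/\rad^2P.$$
These are objects of $\Z(\C_0)$.

\begin{proposition}\label{prop:gr}
$R=R(\C)$ is a finite pre-Nichols algebra of $V(\C)$ in $\Z(\C_0)$. If $\Lambda$ is the basic algebra of $\C$ and $\gr\Lambda$ is the graded algebra of its radical filtration, then $\gr\Lambda$ is the basic algebra of the category of $R$-modules in $\C_0$.
\end{proposition}
\begin{proof}
Consider objects $X\in\C$ with a finite decreasing filtration $F^iX$ whose layers $\gr^iX$ are semisimple. By the Chevalley property, such filtered objects are closed under tensor products. Let $Y\in\C_0$. Every map $Y\to\gr^iX$ lifts to a map $s:P\ot Y\to F^iX$. By \eqref{eq:rad}, $s$ sends $\rad^nP\ot Y$ into $F^{i+n}X$. Two lifts differ by a map into $F^{i+1}X$, so $\gr s:R\ot Y\to\gr X$ does not depend on the lift.

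Taking $Y=\gr^iX$ defines a map $R\ot\gr X\to\gr X$, which is natural in $X$. For $X=P$ we get a unital multiplication on $R$. It is a morphism in $\Z(\C_0)$, because the lifts may be chosen in $\D$. Naturality with respect to $s$ shows that $R$ is associative and that $\gr X$ is an $R$-module. Since the lifts $P\ot R_n\to\rad^nP$ are surjective, $R$ is generated by $R_1$.

Choose a lift $\Delta:P\to P\ot P$ of $\id_\one$ in $\D$. By independence of lifts, $\gr\Delta$ is coassociative and counital. If $s,s'$ are lifts for $X,X'$, then so is $(s\ot s')(1\ot\sigma\ot1)(\Delta\ot1\ot1)$ for $X\ot X'$. Hence $R$ acts on $\gr X\ot\gr X'$ through $\gr\Delta$ and $\sigma$. The $R$-linearity of $\gr\Delta$ is now the bialgebra axiom, and a connected graded bialgebra is a Hopf algebra.

Finally, let $S$ be the sum of the simple objects. By \eqref{eq:rad}, $P\ot S$ is the projective cover of $S$, so $\Lambda=\End(P\ot S)^{\rm op}$. Taking graded maps embeds $\gr\Lambda$ in $\End_R(R\ot S)^{\rm op}$. Both algebras have dimension $\dim\Hom(S,R\ot S)$.
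\end{proof}

Conversely, let $Q$ be a Hopf algebra in $\Z(\C_0)$ whose augmentation ideal $J$ is nilpotent. The $Q$-modules in $\C_0$ form a finite tensor category with the Chevalley property and with semisimple part $\C_0$. For this category $P=Q$, and $R=\bigoplus J^n/J^{n+1}$ as a Hopf algebra.

\section{Constructions of Nichols algebras}\label{s3}
In this section, let $V$ be an object of a braided fusion category, $\B=\langle V\rangle$ and $d=|V|$.

\subsection{Objects of dimension at most two}
\begin{definition}
We say that $V$ is \emph{potentially diagonal} if there is a braided tensor functor $F$ from $\B$ to a braided fusion category such that $F(V)=a_1\oplus a_2$ with $a_1,a_2$ invertible. We say that $V$ is \emph{of Hecke type} if $V$ is simple and $V\ot V^*=\one\oplus U$ with $U$ simple.
\end{definition}

\begin{lemma}\label{lem:dichotomy}
If $1<d\leq2$, then $V$ is potentially diagonal or of Hecke type. In the second case $V\ot V=X\oplus Y$ with $X,Y$ simple and non-isomorphic, and $c$ acts on them by distinct scalars. Moreover, either one of $X,Y$ is invertible, or $d=|X|=|Y|=2$.
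\end{lemma}
\begin{proof}
If $V$ is not simple, it is a sum of two invertible objects. Suppose that $V$ is simple and that the complement $U$ of $\one$ in $V\ot V^*$ is not simple. Let $G$ be the group of invertible objects $g$ with $g\ot V\cong V$. These are the invertible summands of $V\ot V^*$, and each occurs once. If $G=1$, then $|U|\leq3$ and (F1) force $|U|=2\sqrt2$. Then $d^2=1+2\sqrt2$ has a negative conjugate, although $d$ is totally real by (F1). Thus $G\neq1$.

For $g\in G$ and a simple summand $Z$ of $V\ot V^*$ we have $\kappa(g,Z)=\kappa(g,V)\kappa(g,V^*)=1$. Hence $g\mapsto q_g$ is a homomorphism $G\to\{\pm1\}$. We claim that its kernel is nontrivial. This is clear unless $G=\{\one,g\}$. In that case $U=g\oplus Z$, where $Z$ has no invertible summand and $0<|Z|\leq2$. So $Z$ is simple and $g\ot Z\cong Z$, and (F4) gives $q_g=1$.

Take $g$ of prime order $p$ in the kernel. By (F4), $\kappa(g,V)=1$. So $\langle g\rangle$ is a Tannakian subcategory of the symmetric center of $\B$. The corresponding de-equivariantization functor $F$ is braided \cite[Section 8.23]{EGNO15}, and $\dim\End F(V)=p>1$. Therefore $F(V)$ is a sum of two invertible objects.

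Now let $V$ be of Hecke type. Then $\dim\End(V\ot V)=\dim\End(V\ot V^*)=2$, which gives $X$ and $Y$. If $c$ were a scalar, then so would be $c_{V\ot V,V}$, which maps $X\ot V$ onto $V\ot X$. This contradicts Lemma \ref{lem:slide}(1). Assume $|X|\leq|Y|$, so that $|X|\leq d^2/2\leq d$. If $|X|=d$, then $d=|X|=|Y|=2$. Otherwise $X\ot X^*$ is too small to contain $\one\oplus U$, and so $X\ot V^*$ is simple. Since it contains $V$, we get $|X|=1$.
\end{proof}

For $V$ of Hecke type we keep the letters $X,Y$, and we denote the eigenvalues of $c$ on them by $\lambda,\mu$. Put $X_3=(X\ot V)\cap(V\ot X)$ and define $Y_3$ in the same way. By Lemma \ref{lem:slide}(1), $c_1\neq c_2$ on $V^{\ot3}$. The braid relation then shows that $\End(V^{\ot3})$ is not commutative.

\begin{lemma}\label{lem:hecke}
Let $V$ be of Hecke type with $d^2\in\{2,3,4\}$, and put $\beta=(2-\lambda/\mu-\mu/\lambda)^{-1}$.
\begin{itemize}
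\item[(1)] If $X$ is invertible, then $X_3=0$ and $\beta=d^{-2}$.
\item[(2)] If $|X|=|Y|=2$, then either $\beta=1/2$ and $X_3=Y_3=0$, or $\beta=1/3$ and $X_3,Y_3$ are invertible.
\end{itemize}
\end{lemma}
\begin{proof}
By (F2), $\lambda$ and $\mu$ are roots of unity, so $\beta\geq1/4$. Let $e_1,e_2\in\End(V^{\ot3})$ be induced by the projection of $V\ot V$ onto $X$. The braid relation is equivalent to
$$e_1e_2e_1-\beta e_1=e_2e_1e_2-\beta e_2.$$
This endomorphism has its image in $X_3$ and acts on $X_3$ by $1-\beta$. Since $V$ is simple, the partial trace of the projection onto $X$ is the scalar $|X|/d$. Taking traces, we obtain
$$(1-\beta)|X_3|=|X|^2/d-\beta d|X|.$$
In (1), $X\ot V$ and $V\ot X$ are distinct simple subobjects, so $X_3=0$. In (2), the formula reads $\beta(4-|X_3|)=2-|X_3|$, where $|X_3|$ is an integer between $0$ and $4$. As $\beta\geq1/4$, only $0$ and $1$ are possible. The same formula holds for $Y$.
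\end{proof}

Suppose next that $V$ is potentially diagonal. Put $q_i=q_{a_i}$ and $q=\kappa(a_1,a_2)$. These are roots of unity, and
\begin{equation}\label{eq:diag}
\chi_V(t)=(t-q_1)(t-q_2)(t^2-q).
\end{equation}
For sufficiently divisible $L$, let $\mathcal V$ be the category of $(\mathbb Z/L)^2$-graded vector spaces, braided by the bicharacter with matrix $\left(\begin{smallmatrix}q_1&q\\1&q_2\end{smallmatrix}\right)$. Let $x,y$ have degrees $(1,0),(0,1)$. Pointed braided fusion categories and the braided functors between them are classified by quadratic forms \cite[Section 8.4]{EGNO15}. So we have braided tensor functors
\begin{equation}\label{eq:model}
\B\xrightarrow{\ F\ }\langle a_1\oplus a_2\rangle\xleftarrow{\ F'\ }\mathcal V,\qquad F(V)=F'(\k x\oplus\k y).
\end{equation}
They are exact and faithful, and they preserve dimensions. Thus kernels and homology of maps built from the braiding of $V$ can be computed in $\k\langle x,y\rangle$.

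\subsection{The four types}
\begin{proposition}\label{prop:T1}
Let $V$ be of type {\rm(T1)}. Then $\NA(V)$ has the dimensions given in Table 1.1, and it is the only finite pre-Nichols algebra of $V$. If $V$ is potentially diagonal, then $\NA(V)$ corresponds under \eqref{eq:model} to
$$\k\langle x,y\rangle/(x^2,\ y^2,\ (xy)^m+(-1)^m(yx)^m).$$
Otherwise $q=1$ and $\NA(V)=T(V)/(Y)$, where $Y=\ker(1+c)$ is simple, $|Y|=3$, $\theta_V=-1$ and $\theta_Y=1$.
\end{proposition}
\begin{proof}
Suppose first that $V$ is potentially diagonal. Adding the roots of \eqref{eq:diag} gives $q_1+q_2=-2$, so $q_1=q_2=-1$. A vector of degree $(i,j)$ has self-braiding $(-1)^{i+j}q^{ij}$. The elements $x^2,y^2$ are primitive with self-braiding $1$. They vanish in $\NA(V)$ and, by Lemma \ref{lem:finite}(2), in every finite pre-Nichols algebra.

In each degree $n\geq1$, the algebra $A=\k\langle x,y\rangle/(x^2,y^2)$ has the basis $u_n=xyx\cdots$, $v_n=yxy\cdots$. Deleting an inner letter from these words gives zero. So the component $\Delta_{1,n-1}$ of the comultiplication is given for $n=2k$ by
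\begin{align*}
u_{2k}&\mapsto x\ot v_{2k-1}+(-1)^{k-1}q^k\,y\ot u_{2k-1},\\
v_{2k}&\mapsto (-1)^{k-1}x\ot v_{2k-1}+y\ot u_{2k-1}.
\end{align*}
For odd $n\geq3$ it sends $u_n$ and $v_n$ to nonzero elements of $x\ot A$ and $y\ot A$. Hence $\Delta_{1,n-1}$ is injective for $n<2m$, and for $n=2m$ its kernel is spanned by $z=u_{2m}+(-1)^mv_{2m}$. Thus $z$ spans the lowest component of the kernel of $A\to\NA(V)$, and it is primitive. Its self-braiding is $1$, so it vanishes in every finite pre-Nichols algebra. The algebra $A/(z)$ has the stated dimensions. Its quotient $\NA(V)$ agrees with it below degree $2m$ and has an invertible top component, so the two are equal.

If $V$ is not potentially diagonal, it is of Hecke type. Then $c$ has only two eigenvalues, so $q=1$. Now $c^2=1$, the category $\B$ is symmetric, $\theta_V=\tr(c)/2=-1$ and $\theta_Y=1$. Hence $\langle Y\rangle$ is Tannakian \cite[Section 9.9]{EGNO15}, and $Y$ vanishes in every finite pre-Nichols algebra. By Lemma \ref{lem:slide}(2), $T(V)/(Y)=\one\oplus V\oplus X=\NA(V)$.
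\end{proof}

By \eqref{eq:diag}, objects of types (T2)--(T4) are not potentially diagonal. So they are of Hecke type. We need two more lemmas to treat them.

\begin{lemma}\label{lem:Pi}
Let $d\in\{\phi,\sqrt3\}$, let $X$ be the invertible summand of $V\ot V$, and put $\Pi=T(V)/(X)$. The nonzero components of $\Pi$ are simple, of dimensions $1,\phi,\phi,1$ or $1,\sqrt3,2,\sqrt3,1$ respectively. If $\Pi_n\neq0$, then $V\ot\Pi_n\cong\Pi_{n+1}\oplus(X\ot\Pi_{n-1})$.
\end{lemma}
\begin{proof}
The inclusion $X\to V\ot V$ induces an isomorphism $V^*\ot X\cong V$. For $n\geq1$, the object $\Pi_{n+1}$ is the cokernel of a map $X\ot\Pi_{n-1}\to V\ot\Pi_n$, which is adjoint to the multiplication $V\ot\Pi_{n-1}\to\Pi_n$. This map is therefore injective if $\Pi_{n-1}$ is simple and $\Pi_n\neq0$. The assertions follow by induction, since $\Pi_2=Y$ is simple and the other dimensions are less than $2$.
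\end{proof}

\begin{lemma}\label{lem:cubic}
Let $d=\sqrt2$. Then $V^{\ot3}\cong(X\ot V)^{\oplus2}$. The primitive part $W$ of $T(V)$ in degree $3$ is nonzero if and only if $V$ is of type {\rm(T4)}. In this case $W$ is simple, $c_1c_2c_1$ is the identity on $W$, and $W$ is not stable under $c_1$.
\end{lemma}
\begin{proof}
Both $X$ and $Y$ are invertible, and $\mu=\pm\sqrt{-1}\,\lambda$ by Lemma \ref{lem:hecke}(1). The object $V^{\ot3}$ is a sum of two simple objects, and its endomorphism algebra is not commutative. So this algebra is $M_2(\k)$, and subobjects of $V^{\ot3}$ correspond to subspaces of $\k^2$. Since $X_3=0$, the $\lambda$-eigenvectors of $c_1$ and $c_2$ form a basis. After scaling this basis, the braid relation gives
$$c_1=\begin{pmatrix}\lambda&\lambda\\0&\mu\end{pmatrix},\quad
c_2=\begin{pmatrix}\mu&0\\-\mu&\lambda\end{pmatrix},\quad
\delta:=c_1c_2c_1=\begin{pmatrix}0&\lambda^2\mu\\-\lambda\mu^2&0\end{pmatrix}.$$
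Now $W$ is the common kernel of $A=1+c_1+c_1c_2$ and $A'=1+c_2+c_2c_1$. As $c_2A-A'=\delta-1$, it consists of the vectors of $\ker A$ fixed by $\delta$. We have
$$\det A=(1+\lambda)(1+\mu)(1+\lambda\mu),\qquad\delta^2=-(\lambda\mu)^3.$$
If $W\neq0$, then $(\lambda\mu)^3=-1$. This excludes $\lambda=-1$ and $\mu=-1$, so $\lambda\mu=-1$, which means type (T4). Conversely, if $\lambda\mu=-1$, then $\ker A$ is spanned by $(\lambda,-1)^T$. This vector is fixed by $\delta$, and it is not an eigenvector of $c_1$ because $\lambda^2-\lambda+1\neq0$.
\end{proof}

\begin{proposition}\label{prop:T234}
Let $W=\ker(1+c)$ in types {\rm(T2)} and {\rm(T3)}, and let $W$ be as in Lemma \ref{lem:cubic} in type {\rm(T4)}. Then $\NA(V)=T(V)/(W)$, and its dimensions are those of Table 1.1. In type {\rm(T2)}, with $Y=W$, we have
\begin{equation}\label{eq:ff}
X\cong V^*\ot f,\qquad Y\cong V^*\ot f',
\end{equation}
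where $f=\NA(V)_3$ and $f'=Y_3$ are invertible.
\end{proposition}
\begin{proof}
Since $W$ is primitive, $R=T(V)/(W)$ is a pre-Nichols algebra. In type (T3) its dimensions are given by Lemma \ref{lem:Pi}.

In type (T2) we have $\beta=1/3$. So $|R_3|=8-4-4+|Y_3|=1$, and $R_4=0$ by Lemma \ref{lem:slide}(2). The nonzero maps $V\ot X\to R_3$ and $Y_3\to V\ot Y$ give \eqref{eq:ff}.

In type (T4), $|R_3|=\sqrt2$ and $|R_4|=|(W\ot V)\cap(V\ot W)|\in\{0,1,2\}$. The value $2$ is excluded by Lemma \ref{lem:slide}(1), and the value $0$ by Lemma \ref{lem:finite}(1). So $|R_4|=1$ and $R_5=0$.

In each case the quotient $\NA(V)$ agrees with $R$ in degrees at most $2$ and has an invertible top component. The components of $R$ in degrees at least $3$ are simple, and only the last one is invertible. Hence $\NA(V)=R$.
\end{proof}

Write $T_i(V)=\Tor_i^{\NA(V)}(\one,\one)\in\B$ for the homology of the bar complex. The minimal resolution of $\one$ has terms $\NA(V)\ot T_i(V)$. Thus $T_2(V)$ is the object of minimal relations, and $T_3(V)$ is a subquotient of $\NA(V)_+\ot T_2(V)$.

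\begin{proposition}\label{prop:tor}
If $V$ is of one of the types {\rm(T1)--(T4)}, then
\begin{equation}\label{eq:vanish}
\Hom(T_2(V),V)=0\qquad\text{and}\qquad\Hom(T_3(V),\one)=0.
\end{equation}
\end{proposition}
\begin{proof}
Put $R=\NA(V)$.

(T1) Let $V$ be potentially diagonal. The three relations have self-braiding $1$, whereas $x$ and $y$ have self-braiding $-1$. Counting normal words shows that the relations form a Gr\"obner basis with leading words $x^2,y^2,(xy)^m$. By Anick's resolution \cite{Ani86}, $T_3$ is a graded subquotient of the span of the overlaps
$$x^3,\quad y^3,\quad x(xy)^m,\quad(xy)^my,\quad\text{and}\quad(xy)^{m+1}\ \text{ if }m\geq2.$$
The first four have self-braiding $-1$, and the last has self-braiding $q\neq1$. The functors \eqref{eq:model} preserve self-braidings, so \eqref{eq:vanish} follows.

If $V$ is not potentially diagonal, then $T_2=Y$ is simple of dimension $3$. It is isomorphic neither to $V$ nor to the dual of a component of $R$.

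(T2) Here $T_2=Y$, $\theta_V=\zeta-1\neq1$ and $\theta_Y=\theta_V^2$. So $Y$ is isomorphic to neither $V$ nor $V^*$. By \eqref{eq:ff}, $R_2\ot Y\cong f\ot f'\ot V^*\ot V^*$ has no invertible summand. Neither has $R_3\ot Y$.

(T3) Here $T_2=X$ is invertible, so $T_2\not\cong V$. We have
$$(1+\sqrt3t+2t^2+\sqrt3t^3+t^4)(1-\sqrt3t+t^2)=1+t^6.$$
Hence the third syzygy of $\one$ has dimension $1$ and equals $T_3$. If it were isomorphic to $\one$, then $\Ext^*(\one,\one)$, computed in the tensor category of $R$-modules in $\B$, would contain a non-nilpotent element of degree $3$. This is impossible, as the algebra is graded commutative \cite{Sua04}.

(T4) Here $T_2=W$ and $\theta_V^2=(\lambda+\mu)^2/2=-1$. By Lemma \ref{lem:cubic}, $\theta_W=\theta_V^3=-\theta_V$. So $W$ is isomorphic to neither $V$ nor $V^*$. The simple summands of $R_2\ot W$ and $R_4\ot W$ have dimension $\sqrt2$. Since $Y\cong X\ot U$ and $U^{\ot2}\cong\one$, we have $R_3\ot W\cong X^{\ot3}\oplus Y^{\ot3}$. The twists of these two objects are $\theta_X^9=-\lambda^{18}$ and $\theta_Y^9=-\mu^{18}$, and both have order $4$.
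\end{proof}

\section{Link quiver}\label{s4}
\subsection{Quivers and coverings}
Let $R$ be an algebra in a fusion category $\B$, and let $\M$ be a nonzero finite semisimple $\B$-module category. Denote by $\Lambda(R,\M)$ the basic algebra of the category of $R$-modules in $\M$. The next lemma lets us choose $\M$ freely.

\begin{lemma}\label{lem:transfer}
The representation type of $\Lambda(R,\M)$ does not depend on $\M$.
\end{lemma}
\begin{proof}
Let $\M'$ be another such module category. Let $s$ be the sum of the simple objects of $\M$, and let $0\neq s'\in\M'$. Then $\Phi=\underline{\Hom}(s,-)\ot s'$ is a faithful module functor $\M\to\M'$. Let $\Psi$ be its right adjoint. The unit $\id\to\Psi\Phi$ is a monomorphism of module functors, so it splits by (F3). Thus $\Phi$ and $\Psi$ induce exact functors between the categories of $R$-modules, these functors preserve projectives, and the identity is a summand of $\Psi\Phi$. The same holds with $\M$ and $\M'$ exchanged. The two algebras are therefore separably equivalent, and separably equivalent algebras have the same representation type \cite{Pea17}.
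\end{proof}

We may thus speak of the representation type of $R$. It is unchanged by tensor functors between fusion categories.

Now let $R=T(V)/I$ be a finite graded algebra with $I\subseteq T(V)_{\geq2}$. The vertices of the quiver of $\Lambda=\Lambda(R,\M)$ are the simple objects of $\M$. The paths of length $n$ from $s$ to $s'$ span $\Hom(s',V^{\ot n}\ot s)$, and the relations among them form $\Hom(s',I_n\ot s)$. When $R$ comes from the comodules over a Hopf algebra and $\M=\C_0$, this is, up to orientation, the link quiver studied in \cite{YLL23}. The grading gives a Galois covering $\widetilde\Lambda$ with vertices $(s,i)$, $i\in\mathbb Z$, whose arrows raise $i$ by one. We shall use the following known results.
\begin{itemize}
\item[(C1)] If $\Lambda$ is not wild, then no finite convex subcategory of $\widetilde\Lambda$ is wild \cite{DS85}. The Tits form of such a subcategory is then non-negative on non-negative vectors \cite{Pen91}.
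\item[(C2)] Let $\M$ be indecomposable over $\langle V\rangle$, and let $\Gamma$ be a connected component of $\widetilde\Lambda$. Then $\Lambda$ is the quotient of $\Gamma$ by an infinite cyclic group acting freely. If $\Gamma$ is locally representation-finite, then $\Lambda$ is of finite type \cite{Gab81}. If $\Gamma$ is the repetitive category of a tubular algebra, then $\Lambda$ is tame \cite{Sko89}.
\item[(C3)] Let $R$ be a pre-Nichols algebra with top degree $N\geq1$. By Lemma \ref{lem:finite}(1), each projective $R\ot s$ is injective with socle $R_N\ot s$. In this situation $\Gamma$ is the repetitive category of its full subcategory in degrees $0,\dots,N-1$ \cite{Che09}.
\item[(C4)] Canonical algebras of weight type $(2,2,2,2)$ are tubular. So are one-point extensions of hereditary algebras of type $\widetilde D_4$ by simple homogeneous regular modules \cite[Chapter 5]{Rin84}. The mesh category of $\mathbb ZA_4$ is locally representation-finite, and that of $\mathbb ZA_5$ is the repetitive category of a tubular algebra \cite{GLS05}.
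\end{itemize}

\subsection{The quivers of the four types}
In this subsection $\B=\langle V\rangle$ and $d=|V|$.

\begin{lemma}\label{lem:separated}
Let $R$ be a finite pre-Nichols algebra of $V$. If $d=2$, then $R$ is not of finite type. If $R$ has top degree $2$, then $R$ is of finite type for $d<2$ and tame for $d=2$.
\end{lemma}
\begin{proof}
Take $\M=\B$. The dimensions of the simple objects form a positive eigenvector, with eigenvalue $d$, of the adjacency matrix of the graph underlying the separated quiver. So its components are Dynkin diagrams if $d<2$, and Euclidean diagrams if $d=2$. Accordingly, $\Lambda/\rad^2\Lambda$ is of finite or tame type (see \cite[X.2]{ARS95}). If the top degree is $2$, then $\rad^2\Lambda$ is the socle of the self-injective algebra $\Lambda$, and it annihilates every non-projective indecomposable module.
\end{proof}

\begin{lemma}\label{lem:mesh}
The algebra $\Pi$ of Lemma \ref{lem:Pi} is of finite type for $d=\phi$ and tame for $d=\sqrt3$.
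\end{lemma}
\begin{proof}
Take $\M=\B$, and consider the vertices $(X^{\ot k}\ot\Pi_j,\,2k+j)$ with $k\in\mathbb Z$ and $\Pi_j\neq0$. They are distinct. Indeed, in view of the dimensions we only need $\Pi_3\not\cong X\ot V$ and $\Pi_4\not\cong X^{\ot2}$. The first holds because $X\ot V$ occurs in $V\ot\Pi_2$ as often as $\Pi_2$ occurs in $V\ot V$, namely once. The second follows from the first by tensoring with $V$.

By Lemma \ref{lem:Pi} and the isomorphism $V^*\ot X\cong V$, these vertices form a component of shape $\mathbb ZA_4$ or $\mathbb ZA_5$. The only defining relation starting at $s$ is $X\ot s\to V\ot V\ot s$. It is adjoint to an isomorphism $V^*\ot X\ot s\to V\ot s$, so each path of the mesh has a nonzero coefficient in it. Rescaling the arrows one slice at a time, we obtain the mesh category. Now apply (C2) and (C4).
\end{proof}

\begin{proposition}\label{prop:tame}
If $V$ is of one of the types {\rm(T1)--(T4)}, then $R=\NA(V)$ is tame.
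\end{proposition}
\begin{proof}
Type (T3) is Lemma \ref{lem:mesh}.

(T1) If $V$ is not potentially diagonal, use Lemma \ref{lem:separated}. Otherwise take $\M=\langle a_1\oplus a_2\rangle$. One arrow $x$ and one arrow $y$ start at each vertex, one of each ends there, and $x^2=y^2=0$. So $\Lambda$ is special biserial, hence not wild \cite{WW85}. It is not of finite type by Lemma \ref{lem:separated}.

(T2) Put $\omega=f'\ot f^*$. Since $X\not\cong Y$, we have $\omega\not\cong\one$. By \eqref{eq:ff},
$$V^{\ot3}\cong(f\oplus f')\ot(\one\oplus U).$$
This object is not multiplicity free, so $\omega\ot U\cong U$. Applying \eqref{eq:ff} and its dual to $V\ot V\ot V^*$ gives
$$U\ot V\cong(\one\oplus\omega\oplus\omega^*)\ot V.$$
The left side is stable under $\omega$, and no nontrivial invertible object stabilizes $V$. Hence $\omega$ has order $3$. A pointed braided category of odd order has trivial associator. So $A=\one\oplus\omega\oplus\omega^*$ is a group algebra in $\B$.

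Let $\M$ be the category of right $A$-modules in $\B$, and use the formula $\Hom_A(Z\ot A,Z'\ot A)=\Hom(Z,Z'\ot A)$. It shows that $a=V^*\ot A$ and $b=V\ot A$ are simple. It also shows that $V\ot a=A\oplus(U\ot A)$ is a sum of four non-isomorphic simple objects $s_1,\dots,s_4$. The rules above give
$$V\ot s_i\cong b,\qquad V\ot b\cong(f\ot a)^{\oplus2}.$$
Write a prime for tensoring with $f$. We obtain the following part of the covering, with $a$ in degree $0$:
$$\cdots\rightrightarrows a\longrightarrow\{s_1,s_2,s_3,s_4\}\longrightarrow b\rightrightarrows a'\longrightarrow\{s'_1,s'_2,s'_3,s'_4\}\longrightarrow b'\rightrightarrows\cdots$$
The objects $a,s_i,b$ have dimensions $6,3,6$ in $\B$. So the displayed predecessors of each vertex $s$ exhaust $V^*\ot s$, and this is a whole component.

Since $R_2\cong V^*\ot f$ and $R_3=f$, we have
$$R_2\ot a\cong b^{\oplus2},\quad R_2\ot s_i\cong a',\quad R_2\ot b\cong\textstyle\bigoplus_j s'_j,\quad R_3\ot s_i=s'_i.$$
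Let $E$ be the plane spanned by the arrows $b\to a'$. The relations from $s_i$ to $a'$ give a line $E_i\subset E$, and those from $b$ to $s'_j$ give a line $E'_j\subset E$. As $R$ is quadratic, the paths from $s_i$ to $s'_j$ modulo relations form the space $E/(E_i+E'_j)$. Therefore $E_i=E'_j$ if and only if $i=j$. In particular the four lines $E_i$ are distinct.

Modulo relations, the four paths $p_i:a\to s_i\to b$ span a plane, and $p_i$ is annihilated by $E_i$. If $p_i=0$, then the arrow $a\to s_i$ lies in the socle. If $p_i$ and $p_j$ are nonzero and proportional with $i\neq j$, then $p_i$ is annihilated by $E$ and lies in the socle. Both contradict (C3). So the $p_i$ are pairwise independent, and the subcategory in degrees $0,1,2$ is a canonical algebra of weight type $(2,2,2,2)$. Now apply (C2)--(C4).

(T4) Take $\M=\B$. Put $Z=X\ot V\cong Y\ot V$, $X'=X\ot X$ and $Y'=X\ot Y$. The component of $(V,0)$ is
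$$\cdots\longrightarrow V\longrightarrow\{X,Y\}\longrightarrow Z\longrightarrow\{X',Y'\}\longrightarrow\cdots$$
There are no quadratic relations, so its part in degrees $1,2,3$ is hereditary of type $\widetilde D_4$. Its part in degrees $0,\dots,3$ is the one-point extension by a module $M$, which has dimension $2$ at $Z$ and dimension $1$ at the other four vertices. The plane $M(Z)$ contains two image lines $\ell_X,\ell_Y$ and two kernel lines $\ell_{X'},\ell_{Y'}$. The module $M$ is simple homogeneous regular provided that these four lines are distinct.

We have $\ell_X\neq\ell_Y$ because there are no quadratic relations, and $\ell_{X'}\neq\ell_{Y'}$ because the socle lies in degree $4$. Suppose that $\ell_X=\ell_{X'}$; the other three cases are identical. Then the path $V\to X\to Z\to X'$ spans the line $\Hom(X',W\ot V)$ in $\Hom(X',V^{\ot3}\ot V)$. The latter space is the simple module over $\End(V^{\ot3})=M_2(\k)$. The same path spans the line $\Hom(X',V\ot V\ot X)$, which is stable under $c_1$. So $W$ is stable under $c_1$, contrary to Lemma \ref{lem:cubic}. Again (C2)--(C4) apply.
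\end{proof}

\section{Representation type}\label{s5}
In this section, let $\C$ be a finite tensor category with the Chevalley property and with basic algebra $\Lambda$. Put $V=V(\C)$, $d=|V|$ and $R=R(\C)=T(V)/I$.

\subsection{Representation type and radical layers}
In a presentation of $\Lambda$ by a quiver with relations, the relations are homogeneous modulo paths of length $3$. So Proposition \ref{prop:gr} gives
\begin{equation}\label{eq:trunc}
\Lambda/\rad^n\Lambda\cong\Lambda(R/R_{\geq n},\C_0)
\end{equation}
for $n=3$. If $I_2=I_3=0$, this also holds for $n=4$, both sides being truncated path algebras.

\begin{lemma}\label{lem:tits}
If $\C$ is not wild, then
\begin{equation}\label{eq:star}
d\leq2,\qquad|R_2|\leq2,\qquad\text{and}\qquad I_2\oplus I_3\neq0\ \text{ if }d>1.
\end{equation}
\end{lemma}
\begin{proof}
For $Z\in\C_0$ we have $\sum_{s,s'}|s||s'|\dim\Hom(s',Z\ot s)=|Z|\sum_s|s|^2$, where $s,s'$ run over the simple objects. Consider the covering of \eqref{eq:trunc} in degrees $0,1,2$, and the vector with entry $n_i|s|$ at $(s,i)$. Up to the factor $\sum_s|s|^2$, its Tits form is
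$$n_0^2+n_1^2+n_2^2-d(n_0n_1+n_1n_2)+|I_2|\,n_0n_2.$$
By (C1) and continuity, this is non-negative for all real $n_i\geq0$. Its values at $(1,1,0)$ and $(1,d,1)$ are $2-d$ and $2-|R_2|$.

Suppose that $d>1$ and $I_2=I_3=0$. Then $d=\sqrt2$. The same computation in degrees $0,\dots,3$, with $(n_i)=(2,3,3,2)$, gives $26-21\sqrt2<0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:list}
If \eqref{eq:star} holds, then exactly one of the following cases occurs:
\begin{itemize}
\item[(a)] $|R_n|<2$ for all $n$, and $\C$ is of finite type;
\item[(b)] $V$ is of one of the types {\rm(T1)--(T4)}, and $R=\NA(V)$;
\item[(c)] $\chi_V(t)=(t+1)^2(t-1)(t-p)$ with $p\neq-1$, and $\C$ is wild.
\end{itemize}
\end{proposition}
\begin{proof}
The cases exclude each other by Table 1.1. Note that $\gr\Lambda$ is a degeneration of $\Lambda$. Since finite representation type is open \cite{Gab75}, $\C$ is of finite type whenever $R$ is. If $d\leq1$, then $|R_n|\leq1$ and $\Lambda$ is a Nakayama algebra, so we have (a). Let $d>1$. Then $R_2\neq0$ by Lemma \ref{lem:finite}(1). We follow the alternatives of Lemma \ref{lem:dichotomy}.

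(I) Let $V$ be potentially diagonal. Then $|\ker(1+c)|\geq|I_2|\geq2$. If $q_1=q_2=-1$, we have (b) by Proposition \ref{prop:T1}. Otherwise, by \eqref{eq:diag}, we may assume that $q_1=-1$, $q=1$ and $q_2\neq-1$. Then $I_2=\ker(1+c)$ corresponds to the span of $x^2$ and $xy-yx$. So $R/R_{\geq3}$ corresponds under \eqref{eq:model} to $\k[x,y]/(x^2,xy^2,y^3)$. This algebra is wild by a theorem of Drozd (see \cite{Rin75}). Apply Lemma \ref{lem:transfer} to $F$, to $F'$ and to the forgetful functor of $\mathcal V$. Together with \eqref{eq:trunc}, this gives (c).

(II) Let $V$ be of Hecke type with $|X|=|Y|=2$. We may assume that $I_2=Y$, so $\mu=-1$. Since $R_2$ is not invertible, $R_3\neq0$. As $|R_3|\leq|Y_3|$, Lemma \ref{lem:hecke}(2) gives $\beta=1/3$, that is, $\lambda+\lambda^{-1}=1$. So $V$ is of type (T2), and $R=\NA(V)$ by Proposition \ref{prop:T234}.

(III) Let $V$ be of Hecke type with $X$ invertible. There are three possibilities.
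\begin{itemize}
\item[i)] $R_2$ is invertible. Then $R_3=0$ by Lemma \ref{lem:slide}(2). If $d<2$, we have (a) by Lemma \ref{lem:separated}. If $d=2$, then $I_2=Y$, $\mu=-1$ and $\beta=1/4$. So $\lambda=1$, $V$ is of type (T1), and we have (b).
\item[ii)] $I_2=X$ and $Y$ is not invertible. Then $1<d^2-1\leq2$, so $d\in\{\phi,\sqrt3\}$, and $R$ is a quotient of $\Pi$. If $d=\phi$, we have (a) by Lemmas \ref{lem:Pi} and \ref{lem:mesh}. If $d=\sqrt3$, then $\lambda=-1$ and $\beta=1/3$. So $V$ is of type (T3), and we have (b) by Proposition \ref{prop:T234}.
\item[iii)] $I_2=0$. Then $d=\sqrt2$, and $I_3$ is nonzero and primitive. By Lemma \ref{lem:cubic}, $V$ is of type (T4) and $I_3=W$. We have (b) by Proposition \ref{prop:T234}.\qedhere
\end{itemize}
\end{proof}

\subsection{Characterization}
It remains to recover $\C$ from $R$ in case (b).

\begin{proposition}\label{prop:rigid}
Suppose that $R=\NA(V)$ and that \eqref{eq:vanish} holds for both $V$ and $V^*$. Then $\C$ is tensor equivalent to the category of $R$-modules in $\C_0$.
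\end{proposition}
\begin{proof}
Let $H^i\in\Z(\C_0)$ be the cohomology of the reduced cobar complex $R_+^{\ot\bullet}$ of the coalgebra $R$. The dual algebra of $R$ is $\NA(V^*)$, so $H^i$ is dual to $T_i(V^*)$. Hence $\Hom(\one,H^3)=0$ and $\Hom(V,H^2)=0$. Since $\Z(\C_0)$ is semisimple, every cocycle $\one\to R_+^{\ot3}$ or $V\to R_+^{\ot2}$ is a coboundary.

\emph{Step 1: $P$ is a coalgebra in $\D$.} Give $P^{\ot k}$ the tensor product filtration. A morphism $P\to F^n(P^{\ot k})$ in $\D$ raises the filtration by $n$ and has a leading term $\one\to(R^{\ot k})_n$ in $\Z(\C_0)$. Every leading term occurs, and it vanishes exactly when the morphism lands in $F^{n+1}$. The same holds with $\rad P$ and $R_+$ in the targets.

The map $(1\ot\varepsilon,\varepsilon\ot1):P\ot P\to P\times_\one P$ is surjective. So we can choose $\Delta:P\to P\ot P$ in $\D$ with counit $\varepsilon$. Then $\alpha=(\Delta\ot1)\Delta-(1\ot\Delta)\Delta$ lands in $(\rad P)^{\ot3}$. Expanding both sides shows that
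$$(1\ot\alpha)\Delta+(\alpha\ot1)\Delta=(\Delta\ot1\ot1-1\ot\Delta\ot1+1\ot1\ot\Delta)\alpha.$$
Suppose that $\alpha$ lands in $F^n$, where $n\geq3$. The leading term of this identity says that the leading term of $\alpha$ is a cobar cocycle. Hence it is the coboundary of a map $\one\to(R_+^{\ot2})_n$. Lift this map to $\psi:P\to F^n((\rad P)^{\ot2})$. Replacing $\Delta$ by $\Delta\pm\psi$ preserves the counit and changes the leading term of $\alpha$ by this coboundary, up to sign, because the terms quadratic in $\psi$ lie in $F^{2n}$. For one of the signs, the new $\alpha$ lands in $F^{n+1}$. After finitely many steps $\alpha=0$.

\emph{Step 2: a tensor retraction onto $\C_0$.} Put $\Phi(X)=(P\ot X)/\rad(P\ot X)$. The functor $P\ot-$ turns short exact sequences into split sequences of projectives. So $\Phi:\C\to\C_0$ is exact. By \eqref{eq:rad}, it is the identity on $\C_0$. The composite
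$$P\ot X\ot X'\xrightarrow{\Delta}P\ot P\ot X\ot X'\to P\ot\Phi X\ot X'\xrightarrow{\sigma}\Phi X\ot P\ot X'\to\Phi X\ot\Phi X'$$
has a semisimple target, so it induces a natural map $\Phi(X\ot X')\to\Phi X\ot\Phi X'$. This map is the identity for $X,X'\in\C_0$. By exactness it is always an isomorphism.

For three objects, each of the two resulting maps splits $P$ into three copies and moves them by $\sigma$ to the three objects. Here we use that $\sigma$ is natural and that $\Delta$ is a morphism in $\D$. One map uses $(\Delta\ot1)\Delta$ and the other uses $(1\ot\Delta)\Delta$, so they agree. Thus $\Phi$ is a tensor functor.

An exact faithful tensor functor with a tensor section is the forgetful functor of an augmented Hopf monad, and such a monad is given by a Hopf algebra in the center \cite[Section 5]{BLV11}. So $\C$ is the tensor category of modules in $\C_0$ over a Hopf algebra $Q\in\Z(\C_0)$, and $\C_0$ consists of the trivial modules. Since all simple modules are trivial, the augmentation ideal $J$ is nilpotent. As noted after Proposition \ref{prop:gr}, $\gr Q=R$.

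\emph{Step 3: $Q\cong R$.} Choose a section $s:V\to J$ of $J\to J/J^2$ in $\Z(\C_0)$. Suppose that $\Delta s-s\ot1-1\ot s$ lands in $F^n(J\ot J)$, where $n\geq2$. By coassociativity, its leading term $V\to(R_+^{\ot2})_n$ is a cocycle. So it is the reduced comultiplication of a map $V\to R_n$. Subtracting from $s$ a lift $V\to J^n$ of this map increases $n$. We may therefore assume that $s(V)$ is primitive. This gives a surjective bialgebra map $\pi:T(V)\to Q$.

Since $R$ has no primitives of degree at least $2$, the primitive part of $Q$ meets $J^2$ in zero. So it is isomorphic to $V$. Suppose that $\pi$ kills the ideal $I'$ generated by $I_2,\dots,I_{n-1}$. The image of $I_n$ in $T(V)/I'$ is primitive and is a summand of $T_2(V)$. Since $\Hom(T_2(V),V)=0$, the map $\pi$ kills $I_n$. By induction $\pi$ factors through $R$. As $|R|=|Q|$, we get $R\cong Q$.
\end{proof}

\begin{theorem}\label{thm:main}
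A finite tensor category $\C$ with the Chevalley property is tame if and only if it is tensor equivalent to the category of $\NA(V)$-modules in $\C_0$ for an object $V\in\Z(\C_0)$ of one of the types {\rm(T1)--(T4)}. The assignment $\C\mapsto(\C_0,V(\C))$ is a bijection between the equivalence classes of such categories and the equivalence classes of pairs consisting of a fusion category and an object of its center of one of these types.
\end{theorem}
\begin{proof}
Let $\C$ be tame. By Lemma \ref{lem:tits} and Proposition \ref{prop:list}, we are in case (b). The braiding of $V^*$ is the transpose of that of $V$, so $V^*$ has the same type. Propositions \ref{prop:tor} and \ref{prop:rigid} give the equivalence.

Conversely, let a pair $(\C_0,V)$ be given. By Propositions \ref{prop:T1} and \ref{prop:T234}, $\NA(V)$ is finite. Its modules in $\C_0$ form a finite tensor category with the Chevalley property, whose pair is $(\C_0,V)$. It is tame by Proposition \ref{prop:tame} and Lemma \ref{lem:transfer}.
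\end{proof}

\begin{corollary}\label{cor:width}
Let $w=\max_n|R_n|$. Then $\C$ is of finite type if and only if $w<2$. It is tame if and only if $w=2$ and $\chi_V(t)$ is not of the form $(t+1)^2(t-1)(t-p)$ with $p\neq-1$. In particular, $\Lambda$ and $\gr\Lambda$ have the same representation type.
\end{corollary}
\begin{proof}
Condition \eqref{eq:star} holds if $\C$ is not wild. It also holds if $w\leq2$, because $d>1$ implies $d^3>2$. In the three cases of Proposition \ref{prop:list} we have $w<2$, $w=2$ and $w\geq2$ respectively. In case (b), $\C$ is tame by Propositions \ref{prop:tor}, \ref{prop:rigid} and \ref{prop:tame}. For the last assertion, note that the category of $R$-modules in $\C_0$ has the same graded Hopf algebra $R$.
\end{proof}

Finally, let $H$ be a finite-dimensional Hopf algebra with the dual Chevalley property. Recall from \cite{AS02} that $\gr H=S\#H_0$, where $S$ is a graded Hopf algebra in ${}^{H_0}_{H_0}\mathcal{YD}$. The infinitesimal braiding is $V_H=S_1$, and it generates the subalgebra $\NA(V_H)$ of $S$.

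\begin{theorem}\label{thm:hopf}
$H$ is of tame corepresentation type if and only if $\dim V_H=2$ and the braiding of $V_H$ has characteristic polynomial $(t+1)^2(t^2-q)$ for some $q$. In this case $q$ has finite order $m$, $\dim H=4m\dim H_0$, and $H$ is a cocycle deformation of $\gr H=\NA(V_H)\#H_0$.
\end{theorem}
\begin{proof}
Let $\C$ be the category of finite-dimensional $H$-comodules. The object $V$ and its half-braiding are determined by the isomorphisms
$$\Hom(V\ot Y,Y')\cong\Ext^1(Y,Y')\cong\Hom(Y\ot V,Y')\qquad(Y,Y'\in\C_0).$$
These depend only on the Hopf bimodule $H_1/H_0$. So $H$ and $\gr H$ give the same pair $(\C_0,V)$. Comodules over $\gr H$ are modules in $\C_0$ over the dual of $S$, so $V$ is dual to $V_H$. Thus the condition on $V_H$ says that $V$ is of type (T1).

If $V$ is of type (T1), then $R=\NA(V)$ by Proposition \ref{prop:T1}. By Propositions \ref{prop:tor} and \ref{prop:rigid}, the comodule categories of $H$ and $\gr H$ are both tensor equivalent to the tame category of $\NA(V)$-modules in $\C_0$. Hence $H$ is a cocycle deformation of $\gr H$ \cite{Sch96}. Moreover $\dim S=|R|=4m$, so $S=\NA(V_H)$.

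Conversely, let $H$ be tame. As $d$ is an integer, it suffices to exclude type (T2). In that case the forgetful functor makes $R$ a quadratic $\k$-algebra $T(V)/(Y)$ with dimensions $1,2,2,1$. Let $\tau:V^{\ot3}\to R_3\cong\k$ be the multiplication. By Lemma \ref{lem:finite}(1), both $v\mapsto\tau(v,-,-)$ and $v\mapsto\tau(-,-,v)$ are isomorphisms from $V$ onto $Y^\perp\subset V^*\ot V^*$.

Let $\eta\neq0$ be a linear form with kernel $\k u$. By the first isomorphism, $Y^\perp$ contains a nonzero tensor $\eta\ot\eta'$ if and only if the bilinear form $\tau(-,u,-)$ is degenerate. By the second, the same condition holds if and only if $Y^\perp$ contains a nonzero tensor $\eta''\ot\eta$. Some $u\neq0$ satisfies it, since $\k$ is algebraically closed. So there are nonzero forms $\eta_1,\dots,\eta_4$ with $\eta_i\ot\eta_{i+1}\in Y^\perp$. Their tensor product is a nonzero linear form on $R_4=0$, a contradiction.
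\end{proof}

In particular, such an $H$ is generated by $H_1$, and the top degree of $S$ is even. Hence two kinds of ideals listed in \cite[Theorem 1.2]{YL24} never occur: the ideals $(x^2,y^2,(xy)^mx-(yx)^my)$, and the ideals $(x^n-y^n,xy,yx)$ with $n$ odd.

\section{Examples}\label{s6}
We begin with Hopf algebras.

\begin{example}
Let $q$ be a root of unity of order $m$, choose $r$ with $r^2=q$, and put $L=2m$. Give the category of $(\mathbb Z/L)^2$-graded vector spaces the braiding with matrix $\left(\begin{smallmatrix}-1&r\\r&-1\end{smallmatrix}\right)$. Exchanging the two coordinates is a strict braided action of $\mathbb Z/2$. The equivariantization is the comodule category of a semisimple Hopf algebra $H_0$ of dimension $2L^2$, and $V=\k x\oplus\k y$ becomes a simple object of type (T1) in it. So $\NA(V)\#H_0$ is a non-pointed Hopf algebra of dimension $32m^3$ and of tame corepresentation type.
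\end{example}

\begin{example}
The Hopf algebra of dimension $32$ in \cite[Example 6.2]{YLL23} is shown there to be of infinite corepresentation type. It has $\dim H_0=8$ and $d=2$, so $R$ has dimensions $1,2,1$. Then $|\ker(1+c)|\geq3$, and Corollary \ref{cor:width} shows that this Hopf algebra is tame.
\end{example}

Next we realize the three remaining types.

\begin{example}
Let $\mathcal A$ be the braided fusion category of quantum $\mathfrak{sl}_n$ at level $k$, and let $V_0$ be its vector representation. The two eigenvalues of $c_{V_0,V_0}$ have ratio $-\exp(\pm2\pi\sqrt{-1}/(n+k))$. For $(n,k)=(3,3)$, $(2,4)$ and $(2,2)$, the two summands of $V_0\ot V_0$ have dimensions $(2,2)$, $(1,2)$ and $(1,1)$ respectively.

Any root of unity is the self-braiding $q_g$ of an invertible object $g$ in some pointed braided fusion category $\mathcal P$. Passing from $V_0$ to $V=V_0\boxtimes g$ in $\C_0=\mathcal A\boxtimes\mathcal P$ multiplies both eigenvalues by $q_g$. For suitable $q_g$ we obtain objects of types (T2), (T3) and (T4) respectively. By Theorem \ref{thm:main}, the $\NA(V)$-modules in $\C_0$ form a tame finite tensor category.

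For $(n,k)=(3,3)$ all simple objects have dimension $1$, $2$ or $3$. The resulting category is therefore the representation category of a quasi-Hopf algebra with the Chevalley property \cite[Section 6.1]{EGNO15}. By Theorem \ref{thm:hopf}, it has no fiber functor. Thus the types which occur for quasi-Hopf algebras are exactly (T1) and (T2).
\end{example}

\end{document}
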